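\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wX}{\widetilde{X}}
\DeclareMathOperator{\Hom}{Hom}

\title{The homotopy classification of splitting spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the set of all splitting $3$-spheres of a split surface link in $S^4$. When the two components are fibered or spun $2$-knots, we identify the set of homotopy classes with an explicit abelian group and show that barbell diffeomorphisms produce every class. For components of arbitrary genus, we prove that non-homotopic splitting spheres can exist only if the equivariant intersection form of a component has a nonzero isotropic vector. Both results come from theorems about connected sums of $4$-manifolds. We also show that a connected sum of two closed nonpositively curved $4$-manifolds has one homotopy class and infinitely many topological isotopy classes of splitting spheres, and we obtain the same nonuniqueness for split unions of hyperbolic surface links.
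\end{abstract}

\section{Introduction}

A split link of two knots in $S^3$ has only one splitting sphere up to isotopy. In $S^4$, non-isotopic splitting spheres were found by Hughes--Kim--Miller \cite{HKM} for unlinks of large genus, and by Tatsuoka \cite{Tat} for the unlink of two spheres. Kim--Nahm--Tatsuoka \cite{KNT} found them whenever one component is an unknotted surface of positive genus, and Lin--Xie--Zhang \cite{LXZ} for every split link of two spheres. These works construct splitting spheres and tell them apart. They do not say what other splitting spheres a link can have.

In this paper we determine \emph{all} splitting spheres up to homotopy for a large class of links. We also give a necessary condition, valid in every genus, for a link to have more than one homotopy class.

Let $L\cup R\subset S^4$ be a smooth link of two closed connected surfaces, not necessarily orientable, that lie in disjoint smooth $4$-balls. Its exterior is $X=X_1\# X_2$, where $X_1$ and $X_2$ are the exteriors of $L$ and $R$. A \emph{splitting sphere} is a locally flat $3$-sphere in the interior of $X$ that separates $L$ from $R$. We write $\Sigma$ for the connected sum sphere. As in \cite{LXZ}, two spheres are \emph{homotopic} if the inclusion of the first is homotopic in $X$ to a homeomorphism onto the second.

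Let $G=\pi_1(X_1)*\pi_1(X_2)$, and let $T$ be the Bass--Serre tree of this free product. The lifts $\Sigma_e$ of $\Sigma$ to the universal cover $\wX$ are indexed by the edges of $T$. They cut $\wX$ into closed pieces $W_v$ indexed by the vertices. We have
\[
P:=\pi_2(X)=H_2(\wX)=\bigoplus_v P_v,\qquad P_v=H_2(W_v),
\]
and each $P_v$ is a copy of $\pi_2(X_1)$ or $\pi_2(X_2)$. Define
\begin{equation}\label{eqn_V}
V(X)=\bigoplus_{\{v,u\}}V_{v,u},\qquad
V_{v,u}=\begin{cases}\Lambda^2P_v&\text{if some $g\in G$ exchanges $v$ and $u$,}\\ P_v\otimes_\Z P_u&\text{otherwise.}\end{cases}
\end{equation}
The sum has one term for each $G$-orbit of unordered pairs of distinct vertices.

We write $\lambda(\sigma,\tau)=\sum_g(\sigma\cdot g\tau)\,g$ for the equivariant intersection form on $\pi_2$ of an oriented $4$-manifold. A \emph{sphere system} is a finite, possibly empty, family of disjoint smoothly embedded $2$-spheres with trivial normal bundles that generates $\pi_2$ as a $\Z[\pi_1]$-module. If a sphere system exists, then $\lambda=0$.

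Our main result is the following.

\begin{Theorem}\label{thm_main}
Let $L\cup R$ be a split link of two surfaces as above.
\begin{enumerate}
\item Suppose that $\lambda(\sigma,\sigma)\neq0$ for every nonzero $\sigma$ in $\pi_2(X_1)$ or $\pi_2(X_2)$. Then all splitting spheres are homotopic.
\item Suppose that $\lambda=0$ on $X_1$ and on $X_2$. Then there is an invariant $\beta(\Sigma')\in V(X)$ such that two splitting spheres are homotopic if and only if their invariants agree.
\item Suppose that $X_1$ and $X_2$ have sphere systems; this holds if $L$ and $R$ are connected sums of fibered $2$-knots and spun knots. Then $\beta$ is a bijection from the set of homotopy classes onto $V(X)$. Moreover, every splitting sphere is homotopic to the image of $\Sigma$ under a product of barbell diffeomorphisms, and in particular to a smooth sphere.
\end{enumerate}
\end{Theorem}

For example, let $L$ be the $2$-twist-spun trefoil and let $R$ be the unknot. Then $\pi_2(X_1)\cong\Z^2$ and $G=(\Z/3\rtimes\Z)*\langle t\rangle$. The group $V(X)$ has one summand $\Z^4$ for each reduced word that begins and ends with a power of $t$, taken up to inversion. The infinite family of \cite[Proposition 3.3]{LXZ} lies on a single line in this group.

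Part (1) is an algebraic converse to the nonuniqueness criterion of \cite{LXZ}. That criterion starts from an essential embedded $2$-sphere with trivial normal bundle, and such a sphere gives a nonzero class with $\lambda(\sigma,\sigma)=0$. Part (1) says that no construction can produce non-homotopic splitting spheres unless such a class exists.

We prove Theorem \ref{thm_main} in the setting of connected sums. Call a compact, connected, oriented, smooth $4$-manifold \emph{admissible} if it is closed with infinite fundamental group, or if its boundary is nonempty and every boundary component contains a loop that is essential in the manifold. Surface exteriors are admissible. A \emph{splitting sphere} of a connected sum $X_1\#X_2$ is a locally flat separating $3$-sphere whose two sides have fundamental groups conjugate to $\pi_1(X_1)$ and $\pi_1(X_2)$. For links this agrees with the earlier definition, by Lemma \ref{lem_links}.

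\begin{Proposition}\label{intro_prop_anisotropic}
Let $X_1$ and $X_2$ be admissible. If $X_1\#X_2$ has two non-homotopic splitting spheres, then $\pi_2(X_1)$ or $\pi_2(X_2)$ contains a nonzero class $\sigma$ with $\sigma\cdot g\sigma=0$ for all $g\neq1$.
\end{Proposition}

\begin{Proposition}\label{intro_prop_isotropic}
Let $X_1$ and $X_2$ be admissible, and let $X=X_1\#X_2$. If $\lambda=0$ on both summands, then the set of homotopy classes of splitting spheres injects into $V(X)$. If both summands have sphere systems, then this injection is a bijection, and products of barbell diffeomorphisms act transitively on the homotopy classes.
\end{Proposition}

Both propositions follow from one conservation law on the tree $T$, which is established in Section \ref{sec_comparison}. They are proved in Sections \ref{sec_anisotropic} and \ref{sec_isotropic}.

\medskip

When the summands are aspherical, Proposition \ref{intro_prop_anisotropic} leaves only one homotopy class. In dimension $3$, homotopic essential spheres are isotopic by a theorem of Laudenbach \cite{Lau}. The next result, proved in Section \ref{sec_aspherical}, shows that the situation in dimension $4$ is very different.

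\begin{Theorem}\label{thm_isotopy}
Let $X_1$ and $X_2$ be compact, connected, oriented, smooth $4$-manifolds. Suppose that the interior of each has a covering space that embeds smoothly in $S^1\times\R^3$, inducing an isomorphism on $\pi_1$. Then $X_1\#X_2$ has infinitely many smooth splitting spheres that are all homotopic to $\Sigma$, no two of which are topologically ambient isotopic relative to the boundary.

This applies if the interior of each $X_i$ is a closed nonpositively curved manifold or a hyperbolic manifold of finite volume.
\end{Theorem}

In particular, Theorem \ref{thm_isotopy} applies to split unions of surface links with hyperbolic complements, such as the link of five tori found by Ivan\v si\'c \cite{Iva04,Iva12}. These links have components of positive genus and $\pi_2=0$, so the criterion of \cite{LXZ} says nothing about them.

\begin{remark}
We do not decide whether \emph{every} split surface link has infinitely many isotopy classes of splitting spheres, and our classification is up to homotopy only. We also give no classification when $\lambda$ is nonzero but has isotropic vectors, as happens for orientable unlinks of positive genus.
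\end{remark}

\begin{remark}
The use of $\pi_3$ and Whitehead products to distinguish splitting spheres is due to Lin--Xie--Zhang \cite{LXZ}, building on Budney--Gabai \cite{BG19,BG25}. The argument with a farthest vertex in Section \ref{sec_anisotropic} is modeled on leading term arguments for coproducts of rings \cite{Ber}. Theorem \ref{thm_isotopy} is deduced from the case of the unlink \cite{Tat,LXZ} by passing to a cover, a device used for hyperbolic manifolds in \cite{BG25}.
\end{remark}

\section{Comparing two splitting spheres}\label{sec_comparison}

Until the end of Section \ref{sec_isotropic}, the manifolds $X_1$ and $X_2$ are admissible, $X=X_1\#X_2$, and $\Sigma'$ is a splitting sphere of $X$. Every splitting sphere is oriented as the boundary of the side corresponding to $X_1$.

The group $G$ acts freely and transitively on the edges of $T$. Let $G_v$ be the stabilizer of a vertex $v$. Set $\epsilon(v)=1$ if $G_v$ is conjugate to $\pi_1(X_1)$, and $\epsilon(v)=-1$ otherwise. Removing an edge $e$ divides the vertices into two sets $T_e^+$ and $T_e^-$, where $T_e^\pm$ contains the endpoint of $e$ with $\epsilon=\pm1$.

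We first check that $\Sigma'$ has the same tree as $\Sigma$. Let $T'$ be the tree dual to the lifts of $\Sigma'$. In both trees a vertex is determined by its stabilizer, and the same subgroups occur as stabilizers. This gives an equivariant bijection of vertices, which we extend to a map $T'\to T$ sending edges to geodesics. The edges of $T'$ at $v$ form one $G_v$-orbit, and $G_v$ acts freely on the edges of $T$ at $v$. So the map is locally injective, and hence injective. Since it is bijective on vertices, it sends edges to edges and is an isomorphism.

We may therefore write $\Sigma'_e$ for the lifts of $\Sigma'$, and $W'_u$ for the closed pieces into which they cut $\wX$. There is an orthogonal decomposition $P=\bigoplus_uP'_u$ with $P'_u=H_2(W'_u)$. We say that an ordered pair $(v,u)$ of \emph{distinct} vertices \emph{overlaps} if $W_v\cap W'_u\neq\emptyset$.

\begin{Lemma}\label{lem_overlap}
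There are finitely many $G$-orbits of overlapping pairs, and each edge separates only finitely many overlapping pairs. If $v\neq u$, then $W_v\cap W'_u$ is compact and disjoint from $\partial\wX$.
\end{Lemma}

\begin{proof}
Choose a compact set $K\subset\wX$ whose translates cover $\wX$. It meets finitely many pieces of each decomposition, so there are finitely many orbits of overlapping pairs. The path from $v$ to $u$ has finitely many edges and $G$ acts freely on edges, so only finitely many translates of this path contain a given edge.

If $gK$ meets both $W_v$ and $W'_u$, then $(g^{-1}v,g^{-1}u)$ lies in a fixed finite set. For $v\ne u$ the ordered pair $(v,u)$ has trivial stabilizer, so there are finitely many such $g$. Hence $W_v\cap W'_u$ is compact. Finally, each component of $\partial\wX$ has nontrivial stabilizer by admissibility. If the component lies in $W_v\cap W'_u$, then its stabilizer fixes both $v$ and $u$, so $v=u$.
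\end{proof}

Since $H_4(\wX)=0$, Whitehead's sequence \cite{Whi} reads
\[
0\to\Gamma(P)\to\pi_3(\wX)\to H_3(\wX)\to0 .
\]
The group $P$ is torsion-free by a result of Ruberman \cite[Proposition 3.1]{LXZ}. So it is a union of finitely generated free abelian groups, and $\Gamma(P)$ is the group of symmetric tensors in $P\otimes P$. If $\eta$ is the Hopf map, then $\sigma\circ\eta$ corresponds to $\sigma\otimes\sigma$. The Whitehead product $[\sigma,\tau]$ corresponds to $\sigma\otimes\tau+\tau\otimes\sigma$. For each edge $e$, set
\[
w_e=w_e(\Sigma')=[\Sigma'_e]-[\Sigma_e]\in\pi_3(\wX).
\]
Then $w_{ge}=gw_e$ for all $g\in G$.

\begin{Lemma}\label{lem_difference}
Each $w_e$ lies in $\Gamma(P)$. Two splitting spheres $\Sigma'$ and $\Sigma''$ are homotopic if and only if $w_e(\Sigma')=w_e(\Sigma'')$ for all $e$.
\end{Lemma}

\begin{proof}
The sphere $\Sigma_e$ is Poincar\'e dual, in the compactly supported cohomology of the interior of $\wX$, to the coboundary of the indicator function of $\bigcup_{v\in T_e^+}W_v$. The same holds for $\Sigma'_e$ and $\bigcup_{u\in T_e^+}W'_u$. By Lemma \ref{lem_overlap}, the two functions agree outside a compact subset of the interior. So the spheres are homologous, and $w_e\in\Gamma(P)$.

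Each $W_v$ is noncompact or meets $\partial\wX$. For every $e$ there is therefore a proper arc or line that crosses $\Sigma_e$ once and misses the other lifts of $\Sigma$. Hence the classes $[\Sigma_e]$ are linearly independent in $H_3(\wX)$. A homotopy from $\Sigma'$ to $\Sigma''$ lifts to $\wX$ and gives $[\Sigma'_e]=\pm[\Sigma''_{e'}]$ in $\pi_3(\wX)$ for some $e'$. Passing to homology shows that $e'=e$ and that the sign is positive. Conversely, if $[\Sigma'_e]=[\Sigma''_e]$, then a homotopy between these spheres projects to one between $\Sigma'$ and $\Sigma''$.
\end{proof}

For $x\in H^2(\wX;\Q)=\Hom(P,\Q)$, let $w_e(x)\in P\otimes\Q$ be the contraction of $w_e$ with $x$. Put $w_e(x,y)=y(w_e(x))$; this is symmetric in $x$ and $y$. Let $P_v^*$ be the space of homomorphisms $P\to\Q$ that vanish on all summands other than $P_v$. The tensor $w_e$ is determined by its contractions with elements of the spaces $P_v^*$.

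The following lemma is the main step. It views $e\mapsto w_e(x)$ as a flow on $T$ and identifies the divergence of this flow at each vertex.

\begin{Lemma}\label{lem_flow}
Let $x\in P_v^*$. For each vertex $u\neq v$, the sum
\begin{equation}\label{eqn_divergence}
x_u:=\epsilon(u)\sum_{e\ni u}w_e(x)
\end{equation}
has finitely many nonzero terms, and the following hold.
\begin{enumerate}
\item We have $x_u\in P'_u\otimes\Q$, and $x_u=0$ unless $(v,u)$ overlaps.
\item We have $x_u\cdot p=x(p)$ for all $p\in P'_u\otimes\Q$.
\item For every edge $e$,
\[
w_e(x)=\sum_{u\in T_e^+}x_u\quad\text{if }v\in T_e^-,
\qquad
w_e(x)=-\sum_{u\in T_e^-}x_u\quad\text{if }v\in T_e^+.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
We use rational singular cochains. Let $U$ be the closure of $\wX\setminus W_v$; it contains all the spheres $\Sigma_e$. The class $x$ restricts to zero on $U$, so we may represent it by a cocycle, also denoted $x$, that vanishes on $U$. Let $y$ be any $2$-cocycle on $\wX$. By excision, $H^4(\wX,U)$ is the fourth cohomology of the universal cover of $X_1$ or $X_2$. This group is zero, because that cover is noncompact or has boundary. Hence $x\cup y=\delta z$ for a $3$-cochain $z$ that vanishes on $U$.

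Given $s\colon S^3\to\wX$, choose $\xi$ with $\delta\xi=s^*x$ and set
\[
h(s)=\langle s^*z-\xi\cup s^*y,[S^3]\rangle .
\]
This is the functional cup product \cite{Ste}, and it defines a homomorphism $h\colon\pi_3(\wX)\to\Q$. With the appropriate sign convention for $\eta$, the Hopf invariant gives $h(\sigma\circ\eta)=x(\sigma)y(\sigma)$. So $h$ restricts on $\Gamma(P)$ to evaluation against $x\otimes y$. Since $h$ vanishes on spheres contained in $U$, we obtain
\begin{equation}\label{eqn_hopf}
w_e(x,y)=h(\Sigma'_e).
\end{equation}
In particular, $w_e(x)=0$ unless $\Sigma'_e$ meets $W_v$.

Now fix $u\neq v$ and write $W=W'_u$. By Lemma \ref{lem_overlap}, the set $W\cap W_v$ is compact and misses $\partial\wX$. It meets only finitely many of the spheres $\Sigma'_e$ with $e\ni u$, so the sum \eqref{eqn_divergence} is finite. The sum is zero if $(v,u)$ does not overlap.

Choose a primitive of $x$ on each of these finitely many spheres. Extend the primitives to a $1$-cochain $\xi$ on $W$ by assigning zero to all other simplices. Then $\hat x=x-\delta\xi$ is a compactly supported cocycle on $W$ that vanishes on $\partial W$. Let $q\in H_2(W;\Q)=P'_u\otimes\Q$ be its Poincar\'e dual. For $p\in P'_u\otimes\Q$ we have $q\cdot p=\hat x(p)=x(p)$.

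The cochain $z-\xi\cup y$ has compact support in $W$, vanishes on $W\cap\partial\wX$, and has coboundary $\hat x\cup y$. Evaluating on a locally finite fundamental cycle of $W$ and using \eqref{eqn_hopf}, we get
\[
y(q)=\langle\hat x\cup y,[W]\rangle=\epsilon(u)\sum_{e\ni u}h(\Sigma'_e)=y(x_u).
\]
Since $y$ was arbitrary, $q=x_u$. This proves (1) and (2).

For (3), add the equations \eqref{eqn_divergence} over all vertices $u$ that $e$ separates from $v$. By Lemma \ref{lem_overlap}, only finitely many of these equations contain a nonzero term. Every edge between two such vertices appears twice, with opposite signs. What remains is $w_e(x)$, multiplied by the value of $\epsilon$ at the endpoint of $e$ farther from $v$.
\end{proof}

\section{The anisotropic case}\label{sec_anisotropic}

This section proves Proposition \ref{intro_prop_anisotropic} and Part (1) of Theorem \ref{thm_main}.

\begin{proof}[Proof of Proposition \ref{intro_prop_anisotropic}]
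By assumption, some splitting sphere $\Sigma'$ is not homotopic to $\Sigma$. By Lemmas \ref{lem_difference} and \ref{lem_flow}(3), there are vertices $u\neq v$ and a class $x\in P_v^*$ with $x_u\neq0$. The distance between the vertices of an overlapping pair is bounded, so we may choose $u,v,x$ to make $n=d(u,v)$ as large as possible.

Let $e$ be the edge at $u$ on the path to $v$. Every vertex other than $u$ that $e$ separates from $v$ is at distance greater than $n$ from $v$. So Lemma \ref{lem_flow}(3) gives
\[
w_e(x)=\pm x_u .
\]

Let $a\in G_u$ be nontrivial, and put $y=ax\in P_{av}^*$. Then $y_u=ax_u$. The path from $u$ to $av$ has length $n$ and begins with $ae\neq e$. Hence every vertex that $e$ separates from $av$ is at distance greater than $n$ from $av$, and so $w_e(y)=0$. By the symmetry of $w_e$ and Lemma \ref{lem_flow}(2),
\[
0=w_e(y,x)=w_e(x,y)=\pm y(x_u)=\pm(ax_u)\cdot x_u .
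\]
If $g\notin G_u$, then $gx_u$ lies in a different summand and is also orthogonal to $x_u$. Clearing denominators gives a nonzero class $\sigma\in P'_u$ with $\sigma\cdot g\sigma=0$ for all $g\neq1$.

The arguments above and in Section \ref{sec_comparison} apply equally well with the roles of $\Sigma$ and $\Sigma'$ exchanged. This gives such a class in some $P_v$, that is, in $\pi_2(X_1)$ or $\pi_2(X_2)$.
\end{proof}

To apply this to links, we need to compare the two definitions of a splitting sphere.

\begin{Lemma}\label{lem_links}
Let $L\cup R$ be as in Theorem \ref{thm_main}. A locally flat $3$-sphere in the interior of $X$ separates $L$ from $R$ if and only if it is a splitting sphere of the connected sum $X_1\#X_2$.
\end{Lemma}

\begin{proof}
Suppose that $\Sigma'$ separates $L$ from $R$. Let $A=\pi_1(X_1)$, and let $A'$ be the fundamental group of the side of $\Sigma'$ in $X$ adjacent to $L$. Both are free factors of $G$. After conjugating, we may assume that both contain the same meridian $\mu$ of $L$. The sides of $\Sigma$ and $\Sigma'$ in $S^4$ are simply connected by van Kampen's theorem, so $\mu$ normally generates each of $A$ and $A'$.

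By the Kurosh theorem, $A'=(A\cap A')*H$ for some subgroup $H$. Since $\mu\in A\cap A'$, the group $H$ is a quotient of $A'/\langle\!\langle\mu\rangle\!\rangle=1$. Thus $A'\subset A$, and by symmetry $A'=A$. The same argument applies to $R$.

Conversely, the meridian of $L$ is conjugate into $\pi_1(X_1)$ but not into $\pi_1(X_2)$, and the reverse holds for $R$. So a splitting sphere of $X_1\#X_2$ has $L$ and $R$ on different sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(1)]
Suppose that there are two non-homotopic splitting spheres. By Lemma \ref{lem_links} and Proposition \ref{intro_prop_anisotropic}, there is a nonzero $\sigma\in\pi_2(X_i)$ with $\lambda(\sigma,\sigma)=\sigma\cdot\sigma\in\Z$. The sum of the coefficients of $\lambda(\sigma,\sigma)$ is the self-intersection number of the image of $\sigma$ in $H_2(X_i)$. This number is zero because $X_i\subset S^4$. Hence $\lambda(\sigma,\sigma)=0$, contrary to the hypothesis.
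\end{proof}

\begin{remark}
Part (1) is not limited to links with $\pi_2=0$. The exterior of a standard projective plane is a disk bundle over $\R P^2$ whose double cover has Euler number $\pm4$. Here $\pi_2\cong\Z$, and a generator has $\lambda(\sigma,\sigma)=\pm4(1-g)$, where $g$ generates $\pi_1\cong\Z/2$. So the split union of a standard projective plane with another one, or with an unknotted sphere, has a single homotopy class of splitting spheres.
\end{remark}

\section{The totally isotropic case}\label{sec_isotropic}

This section proves Proposition \ref{intro_prop_isotropic} and Parts (2) and (3) of Theorem \ref{thm_main}. We assume that $\lambda=0$ on $X_1$ and $X_2$. Equivalently, the intersection form of $\wX$ vanishes.

We begin with another description of $V(X)$. A \emph{skew family} is a collection of tensors $\beta_{vu}\in P_v\otimes P_u$, one for each ordered pair of distinct vertices, such that
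\[
\beta_{gv,gu}=g\beta_{vu},\qquad \beta_{uv}=-\beta_{vu}^{\mathsf T},
\]
and $\beta_{vu}$ is nonzero for only finitely many orbits of pairs. Here $\mathsf T$ exchanges the tensor factors.

If no element of $G$ exchanges $v$ and $u$, these conditions leave $\beta_{vu}$ arbitrary. If $g$ exchanges them, then $g$ is unique and $g^2=1$. Identifying $P_u$ with $P_v$ by $g$, the conditions say that $\beta_{vu}$ is a skew tensor in $P_v\otimes P_v$. Since $P_v$ is torsion-free, the skew tensors are the sums of elements $p\otimes q-q\otimes p$, and they form a copy of $\Lambda^2P_v$. So the group of skew families is the group $V(X)$ of \eqref{eqn_V}. We also see that it is generated by the families
\begin{equation}\label{eqn_generator}
\sigma\wedge_G\tau:=\sum_{g\in G}\big(g\sigma\otimes g\tau-g\tau\otimes g\sigma\big),
\qquad\sigma\in P_v,\ \tau\in P_u,\ v\neq u.
\end{equation}

Let $\beta\mapsto[\beta]=\beta+\beta^{\mathsf T}$ denote the Whitehead product $P_v\otimes P_u\to\Gamma(P)$.

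\begin{Lemma}\label{lem_beta}
For every splitting sphere $\Sigma'$, there is a unique skew family $\beta=\beta(\Sigma')$ such that for every edge $e$,
\begin{equation}\label{eqn_beta}
w_e(\Sigma')=\sum_{v\in T_e^-,\ u\in T_e^+}[\beta_{vu}].
\end{equation}
\end{Lemma}

\begin{proof}
Let $x\in P_v^*$ and $u\neq v$. For any vertex $u'\neq u$ and any $y\in P_{u'}^*$, Lemma \ref{lem_flow}(1) and (2) give
\[
y(x_u)=y_u\cdot x_u=0 .
\]
Therefore $x_u$ lies in $P_u\otimes\Q$, the summand determined by $\Sigma$.

Write $(w_e)_{vu}$ for the component of $w_e$ in $P_v\otimes P_u$. By Lemma \ref{lem_flow}(3), it is zero unless $e$ separates $v$ from $u$; in particular $(w_e)_{vv}=0$. If $e$ does separate them, the contraction of $(w_e)_{vu}$ with $x\in P_v^*$ is $x_u$ when $v\in T_e^-$, and $-x_u$ when $v\in T_e^+$. So there is a tensor $\beta_{vu}\in P_v\otimes P_u$, independent of $e$, with
\[
(w_e)_{vu}=
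\begin{cases}
\beta_{vu}&\text{if }v\in T_e^-,\ u\in T_e^+,\\
-\beta_{vu}&\text{if }v\in T_e^+,\ u\in T_e^-.
\end{cases}
\]
The symmetry of $w_e$ gives $\beta_{uv}=-\beta_{vu}^{\mathsf T}$, and \eqref{eqn_beta} follows. The family is equivariant because $w_{ge}=gw_e$. It is supported on the overlapping pairs, which form finitely many orbits. It is unique because \eqref{eqn_beta} recovers each $\beta_{vu}$, up to a known sign, as a component of some $w_e$.
\end{proof}

To realize the invariant, we use the barbell diffeomorphisms of Budney--Gabai \cite{BG19}. A barbell consists of two disjoint embedded $2$-spheres $S$ and $S'$ with trivial normal bundles, called the cuffs, and an arc joining them, called the bar. Its neighborhood $S^2\times D^2\,\natural\,S^2\times D^2$ supports a diffeomorphism $f$ with the following two properties, for suitable orientation conventions.
\begin{itemize}
\item[(B1)] For a homology class $F$ of degree $2$, we have $f_*F=F+(F\cdot S)S'-(F\cdot S')S$; see \cite[Section 2]{KNT}.
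\item[(B2)] The homotopy class relative to the boundary of a $3$-ball transverse to the bar is changed by the Whitehead product $[S,S']$; see the proof of \cite[Proposition 2.8]{BG25}, and also \cite[Section 3]{LXZ}.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{intro_prop_isotropic}]
By Lemmas \ref{lem_difference} and \ref{lem_beta}, two splitting spheres are homotopic if and only if they have the same invariant $\beta$. This proves the first statement.

Now suppose that $X_1$ and $X_2$ have sphere systems. We may assume that they are disjoint from the balls used in the connected sum. Each $P_v$ is generated as an abelian group by lifts of these spheres. Since \eqref{eqn_generator} is bilinear, $V(X)$ is generated by the families $\sigma\wedge_G\tau$ in which $\sigma\in P_v$ and $\tau\in P_u$ are such lifts.

Fix such a pair. Let $S$ and $S'$ be the projections of the two lifts to $X$, replacing $S'$ by a parallel copy if $S'=S$. Join the lifts by a path in $\wX$. By general position, we may assume that its projection is an embedded arc transverse to $\Sigma$ whose interior misses $S\cup S'$. Let $f$ be the resulting barbell diffeomorphism. Its support lies in a simply connected set, so it has a $G$-equivariant lift $\tilde f$, namely the product of the barbell diffeomorphisms along all lifted barbells. The lifts of $f(\Sigma)$ are $f(\Sigma)_e=\tilde f(\Sigma_e)$.

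The sphere $\Sigma_e$ misses all lifted cuffs. The translate by $g$ of the lifted bar runs from $W_{gv}$ to $W_{gu}$. Its algebraic intersection number with $\Sigma_e$ is zero unless $e$ separates $gv$ from $gu$. In that case it is $\pm1$, according to the direction of crossing. By (B2), after possibly replacing $f$ with $f^{-1}$,
\[
w_e(f(\Sigma))=\sum_{gv\in T_e^-,\ gu\in T_e^+}[g\sigma,g\tau]\;-\sum_{gv\in T_e^+,\ gu\in T_e^-}[g\sigma,g\tau].
\]
Comparison with \eqref{eqn_beta} shows that $\beta(f(\Sigma))=\sigma\wedge_G\tau$.

Since the intersection form of $\wX$ vanishes, (B1) shows that $\tilde f$ acts trivially on $P$, and hence on $\Gamma(P)$. For any splitting sphere $\Sigma'$ we therefore have
\[
[\tilde f(\Sigma'_e)]=\tilde f_*\big([\Sigma_e]+w_e(\Sigma')\big)=[\tilde f(\Sigma_e)]+w_e(\Sigma').
\]
In other words, $\beta(f(\Sigma'))=\beta(\Sigma')+\sigma\wedge_G\tau$. These translations generate $V(X)$. So every element of $V(X)$ is the invariant of the image of $\Sigma$ under a product of barbell diffeomorphisms and their inverses.
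\end{proof}

It remains to find sphere systems in knot exteriors. Recall that a ribbon presentation of a $2$-knot with $n$ fusions gives a presentation of its group with $n+1$ generators and $n$ relators.

\begin{Lemma}\label{lem_systems}
The exterior of a $2$-knot has a sphere system in each of the following cases.
\begin{enumerate}
\item The knot is fibered.
\item The knot has a ribbon presentation whose presentation complex is aspherical. This includes all spun knots.
\item The knot is a connected sum of knots whose exteriors have sphere systems.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $E$ be the exterior, and let $\pi=\pi_1(E)$.

(1) If $F$ is the fiber, then $\pi_2(E)=\pi_2(F)$. By the sphere theorem and the prime decomposition \cite{Hem}, $\pi_2(F)$ is generated as a module by finitely many disjoint embedded spheres in $F$. They are two-sided in $F$, so their normal bundles in $E$ are trivial.

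(2) The manifold $E$ is obtained from $E_0=(S^1\times D^3)\,\#\,n(S^1\times S^3)$ by surgery on $n$ circles representing the relators \cite{Coc}. Let $Y\subset E_0$ be the exterior of these circles, and use tildes for the covers with deck group $\pi$. Since $E_0$ is homotopy equivalent to a wedge of circles and $3$-spheres, $H_2(\widetilde E_0)=0$. So $H_2(\widetilde Y)$ is generated by lifts of the meridional $2$-spheres of the circles. In the exact sequence
\[
H_2(\widetilde Y)\to H_2(\widetilde E)\to H_2(\widetilde E,\widetilde Y)\cong\Z[\pi]^n\to H_1(\widetilde Y)\cong H_1(\widetilde E_0),
\]
the last map is the boundary map on $2$-cells in the universal cover of the presentation complex. It is injective by asphericity. Thus the meridional spheres form a sphere system. A spun knot has a ribbon presentation whose complex is homotopy equivalent to the exterior of the classical knot, and that exterior is aspherical.

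(3) The exterior of a connected sum is the union of the two exteriors along a copy of $S^1\times D^2$ in their boundaries. This region is aspherical and $\pi_1$-injective on both sides. The Mayer--Vietoris sequence of the universal cover shows that the two sphere systems together generate $\pi_2(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(2) and (3)]
By Lemma \ref{lem_links}, the splitting spheres of the link are those of the connected sum $X_1\#X_2$. The result follows from Proposition \ref{intro_prop_isotropic}, with the examples supplied by Lemma \ref{lem_systems}.
\end{proof}

\section{Isotopy classes within a homotopy class}\label{sec_aspherical}

This section proves Theorem \ref{thm_isotopy}. We use the following theorem of Tatsuoka \cite{Tat}, in the topological form given in \cite[Proposition 1.2]{LXZ}.

\begin{Theorem}[Tatsuoka; Lin--Xie--Zhang]\label{thm_unlink}
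The manifold $N=(S^1\times D^3)\#(S^1\times D^3)$ contains smooth $3$-spheres $S_k$, $k\in\mathbb N$, each of which cuts $N$ into two punctured copies of $S^1\times D^3$. No two of them are topologically ambient isotopic relative to $\partial N$.
\end{Theorem}

Since $N$ is the exterior of the unlink and $\pi_2(N)=0$, Theorem \ref{thm_main}(1) shows that each $S_k$ is homotopic in $N$ to the connected sum sphere.

\begin{proof}[Proof of Theorem \ref{thm_isotopy}]
Let $C_i\subset S^1\times\R^3$ be the given cover of the interior of $X_i$. Choose a smoothly embedded circle in $X_i$ representing a generator of $\pi_1(C_i)$, and let $N_i$ be a tubular neighborhood of it. Then $N_i$ lifts homeomorphically to $C_i$. Homotopic circles in a $4$-manifold are isotopic, so after changing the embedding of $C_i$ by an isotopy we may assume that this lift is $S^1\times D^3$.

Form the connected sum $X=X_1\#X_2$ using balls inside $N_1$ and $N_2$. Then $X$ contains $N=N_1\#N_2$, and hence the spheres $S_k$. Each side of $S_k$ in $N$ has its fundamental group carried by one of the $\partial N_i$, so $S_k$ is a splitting sphere of $X$. It is homotopic to $\Sigma$.

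Let $\widehat X$ be the cover of the interior of $X$ corresponding to the subgroup $\pi_1(N)\cong\Z*\Z$, and identify $N$ with its homeomorphic lift. The lifts of $\Sigma$ cut $\widehat X$ into pieces, and the dual graph is a tree. The two central pieces are $C_1$ and $C_2$ with locally finite families of balls removed. Every other piece is the universal cover of $C_1$ or $C_2$ with such a family of balls removed.

We claim that every finite connected union $Z$ of pieces containing the central ones embeds topologically in
\[
N^+=(S^1\times\R^3)\#(S^1\times\R^3)
\]
by a map that is the identity on $N$. The central pieces already lie in $N^+$. The universal cover of $C_i$ embeds in $\R^4\subset S^4$. So each other piece embeds in a closed $4$-ball, with its boundary sphere facing the center sent to the boundary of the ball. Working outward along the tree, insert each piece into the ball that was removed from its predecessor. The gluing maps extend over the balls by coning. This proves the claim.

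Suppose that an ambient isotopy of $X$ takes $S_k$ to $S_l$. Lift it to an isotopy of $\widehat X$ that starts at the identity. It takes $S_k\subset N$ to some lift of $S_l$, and we check that this is the lift in $N$. Every piece of $\widehat X$ is noncompact, so each lift of $\Sigma$ is crossed once by a proper line that misses the other lifts. Hence the lifts of $\Sigma$ are linearly independent in $H_3(\widehat X)$. Lifting a homotopy in $N$ matches the lifts of $S_l$ bijectively with homologous lifts of $\Sigma$. Therefore only the lift of $S_l$ in $N$ is homologous, up to sign, to $S_k$.

The track of a compact neighborhood of $S_k$ under the lifted isotopy lies in the interior of some $Z$ as above. By the claim, we obtain an isotopy of this neighborhood in $N^+$ that carries $S_k$ to $S_l$. The manifold $N^+$ is $N$ with an open collar attached, so it is homeomorphic to the interior of $N$ by a map that fixes $S_k\cup S_l$. The isotopy extension theorem \cite{EK} now gives an ambient isotopy of $N$, relative to $\partial N$, that takes $S_k$ to $S_l$. By Theorem \ref{thm_unlink}, $k=l$.

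Finally, a closed nonpositively curved manifold or a hyperbolic manifold of finite volume contains a closed geodesic. The cover corresponding to the cyclic subgroup it generates is diffeomorphic to the normal bundle of the geodesic, by the exponential map. For an oriented $4$-manifold this bundle is $S^1\times\R^3$.
\end{proof}

\begin{remark}
Proposition \ref{intro_prop_isotropic} and Theorem \ref{thm_isotopy} can apply together. For instance, the product of $S^2$ with a closed oriented surface of positive genus has the sphere system $S^2\times\{\mathrm{pt}\}$. It also has the cover $S^2\times S^1\times\R$, which embeds in $S^1\times\R^3$. For a connected sum $X$ of two such manifolds, the homotopy classes of splitting spheres form the group $V(X)$. Since diffeomorphisms permute these classes transitively, each of them contains infinitely many isotopy classes.
\end{remark}

\end{document}
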